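\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[left=2.6cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim~#1:} {\it #2}\par\smallskip\noindent}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Singular solutions to critical Hartree equations]{Classification of singular solutions to the critical fractional Hartree equation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the positive solutions of the critical fractional Hartree equation in $\R^n\setminus\{0\}$ that are singular at the origin, for all $0<s\le1$, all $n\ge n_0$ and all Riesz orders $0<\alpha\le c_0n$, where $n_0$ and $c_0$ are absolute constants. Every such solution is homogeneous or of Delaunay type. Up to dilation, there is exactly one Delaunay solution for each least period above the bifurcation period, there are no others, and all of them are nondegenerate. The proof shows that a solution is determined by its values on two nearby spheres. It uses a logarithmic Schr\"odinger equation where the solution is not small, and a barrier argument that crosses necks of arbitrary length.
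\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Motivation.}
By the theorem of Caffarelli, Gidas and Spruck \cite{CGS}, the singular solutions of the Yamabe equation in punctured space are radial, and their Emden--Fowler profiles are constant or periodic. We ask whether the same holds for
\begin{equation}\label{P}\tag{$\mathcal P_{n,s,\alpha}$}
(-\Delta)^su=(\mathcal R_\alpha*u^{p})u^{p-1}\quad{\rm in}\quad\R^n\setminus\{0\},\qquad p=\frac{n+\alpha}{n-2s},
\end{equation}
where $\mathcal R_\alpha(X)=|X|^{\alpha-n}$. For $s<1$, Andrade, Feng, Piccione and Yang \cite{AFPY} proved radial symmetry and constructed periodic profiles of large period when $\alpha$ exceeds a threshold $\alpha_*$. They asked for a description of all singular solutions, for the set of periods, for uniqueness at a given period, and whether $\alpha_*$ can be removed. We answer the four questions when $n$ is large and $\alpha$ is at most a fixed multiple of $n$.

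\medskip
\noindent{\bf Setting and notation.}
A {\it singular solution} is a positive solution of \eqref{P} that is unbounded near the origin. For $s<1$ we require, as in \cite{AFPY}, that $u\in\mathcal C^{1,1}_{\rm loc}(\R^n\setminus\{0\})$ and $(1+|X|)^{-n-2s}u\in L^1(\R^n)$. For $s=1$ we require $u\in\mathcal C^2(\R^n\setminus\{0\})$. Put
\[
N=\frac n2,\quad\gamma_1=s,\quad\gamma_2=\frac\alpha2,\quad a_i=N-\gamma_i,\quad b_i=N+\gamma_i,\quad\theta=p-1=\frac{\gamma_1+\gamma_2}{a_1}.
\]
Let $k_i$ be the probability density on $\R$ proportional to $\int_{\mathbb S^{n-1}}(\cosh t-\sigma_1)^{-a_i}\ud\sigma$. There is a unique $\mathbf c>0$ for which $u_0=\mathbf c|X|^{-a_1}$ solves \eqref{P}. The substitution $u=u_0\,v(\ln|X|)$ leads to
\begin{equation}\label{E}
v=k_1*(wv^{\theta}),\qquad w=k_2*v^{p}\qquad{\rm on}\quad\R.
\end{equation}
The bifurcation period at $v\equiv1$ is $T_*=2\pi/\omega_*$, where $\omega_*$ is the unique positive root of
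\[
\widehat k_1(\omega)\big(p-1+p\,\widehat k_2(\omega)\big)=1 .
\]

\medskip
\noindent{\bf Main results.}
The first result is the classification.

\begin{theorem}[Classification]\label{thm:main}
There are absolute constants $n_0$ and $c_0>0$ such that the following holds whenever $n\ge n_0$, $0<s\le1$ and $0<\alpha\le c_0n$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Equation \eqref{E} has a nonconstant positive solution $v_T$ of least period $T$ if and only if $T>T_*$. This solution is unique up to translation. It can be chosen even, with $v_T'<0$ on $(0,T/2)$, and it then depends analytically on $T$.
\item The singular solutions of \eqref{P} are exactly $u_0$ and the Delaunay solutions
\[
u_{T,\tau}(X)=\mathbf c\,|X|^{-\frac{n-2s}2}\,v_T(\ln|X|+\tau),\qquad T>T_*,\quad\tau\in\R/T\mathbb Z.
\]
\end{enumerate}
\end{theorem}

In particular, for any fixed pair of orders $(s,\alpha)$ the classification holds in all but finitely many dimensions. In the range of the theorem, \eqref{E} has exactly $\lceil L/T_*\rceil$ positive $L$-periodic solutions up to translation, for every $L>0$.

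The second result describes the Jacobi fields.

\begin{theorem}[Nondegeneracy]\label{thm:nondeg}
Let $n,s,\alpha$ be as in Theorem~\ref{thm:main} and let $u=u_{T,\tau}$. Suppose that $\psi\in\mathcal C^0(\R^n\setminus\{0\})$ satisfies $|\psi|\le Cu_0(1+|\ln|X||)^m$ for some $C,m$, and
\[
\psi=(-\Delta)^{-s}\big[(p-1)(\mathcal R_\alpha*u^p)u^{p-2}\psi+pu^{p-1}\mathcal R_\alpha*(u^{p-1}\psi)\big].
\]
Then $\psi$ is a linear combination of $\partial_\tau u_{T,\tau}$ and $\partial_Tu_{T,\tau}$.
\end{theorem}

\medskip
\noindent{\bf Ideas of the proofs.}
In the variable $x=\sqrt N\,t$, equation \eqref{E} converges, as $n\to\infty$ and $\alpha/n\to0$, to
\begin{equation}\label{log}
v''+2v\ln v=0,
\end{equation}
the stationary logarithmic Schr\"odinger equation of \cite{BM}. This convergence does not by itself give a classification. It holds only near points where $v$ is not small, and for fixed $n$ a solution may have arbitrarily long necks. Along a neck the equation is dominated by the tails of $k_1$ and $k_2$, which in general decay at different rates, and it is not close to \eqref{log}.

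The main step is Proposition~\ref{prop:two}, a substitute for uniqueness in the Cauchy problem. We compare the difference of two solutions with a positive barrier. The barrier solves the same linear system on the necks, and a system with strong absorption elsewhere. Away from the necks, the limit equation shows that the barrier grows faster than the difference. Across a neck we use only positivity, together with the fact that a signal cannot jump over a region where $v$ is not small (Proposition~\ref{prop:pos}). The latter estimate is in the spirit of Ancona's inequalities \cite{Anc}. Two-point uniqueness gives reflection symmetry, and hence periodicity. Monotonicity of the period is then inherited from \eqref{log}.

\medskip
\noindent{\bf Related results.}
For the fractional Yamabe equation, symmetry was proved in \cite{CJSX} and Delaunay solutions were constructed in \cite{DDGW}. The classification is due to Andrade, DelaTorre, do \'O, Ratzkin and Wei \cite{ADORW} for orders close to one, to Jin, Liao and Xiong \cite{JLX} for all orders below one, and to Frank and K\"onig \cite{FK} and K\"onig \cite{Ko} for higher integer orders. The remaining orders are treated in \cite{ADKRWY}.

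The closest work is that of Feng and Yang \cite{FY} on \eqref{P} with $s=1$. They determine the set of periods for all $\alpha$. They prove classification and nondegeneracy, in every dimension $n\ge3$, when $0<\alpha\le2$ or when $\alpha\le n-4$ is an even integer. At a given least period they obtain finiteness, and uniqueness for periods close to $T_*$ is proved in \cite{FYZ}. That paper also classifies the singular solutions of a Hartree--Lane--Emden system for small Riesz order, by passing to a local limit.

For $s<1$ we know of no earlier classification for \eqref{P}. For $s=1$, part (ii) of Theorem~\ref{thm:main} is new when $\alpha>2$ is not an even integer, and uniqueness at every period is new as well. Three ingredients of \S\ref{sec:class} are borrowed. Deducing periodicity from reflections is familiar from \cite{FK,FY}. Counting periodic orbits by continuation to the constant solution follows \cite{JLX,ADKRWY}. The treatment of nonradial Jacobi fields follows \cite{FY}.

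\medskip
\noindent{\bf Open problems.}
The constants $n_0$ and $c_0$ come from compactness and are not explicit. Our method does not reach low dimensions or the range $c_0n<\alpha<n$, where we expect both theorems to remain true. We also do not treat the asymptotics of solutions in a punctured ball.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:line} reduces \eqref{P} to \eqref{E}, and \S\ref{sec:limit} justifies the limit \eqref{log}. Two-point uniqueness is proved in \S\ref{sec:two}, and the main theorems in \S\ref{sec:class}.

\medskip
\noindent{\bf Notation.}
\begin{itemize}[leftmargin=2em]
\item[--] $\be=(1,1)$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$;
\item[--] inequalities and absolute values of vectors are understood componentwise;
\item[--] $K^{*j}$ is the $j$-fold convolution of $K$, and $\delta$ is the Dirac mass at $0$;
\item[--] a {\it Gaussian mixture} is a finite positive mixture of $\delta$ and centered Gaussian densities.
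\end{itemize}

\section{Reformulation on the line}\label{sec:line}

In this section the parameters are fixed, with $a_1,a_2\ge2$ and $\theta<1$.

\subsection{The kernels}
We use the following known facts; see \cite[\S2.1.2]{ADKRWY} and \cite{DG}. The kernel $k_i$ is a Gaussian mixture, and
\begin{equation}\label{symbol}
\widehat k_i(\xi)=\prod_{j\ge0}\frac{1+\xi^2/(b_i+2j)^2}{1+\xi^2/(a_i+2j)^2},\qquad
k_i(t)=\int_0^\infty\beta_i(|t|+r)\beta_i(r)\ud r,
\end{equation}
where $\beta_i$ is the probability density on $(0,\infty)$ proportional to $e^{-a_ir}(1-e^{-2r})^{\gamma_i-1}$. In Emden--Fowler variables, $(-\Delta)^s$ acts on radial functions by an operator $\mathcal L_s$ whose symbol is a positive multiple of $1/\widehat k_1$.

\begin{lemma}[Properties of the kernels]\label{lem:ker}
If $\gamma_i>1$, then $k_i$ is log-concave and $|k_i'|\le a_ik_i$. If $\gamma_i\le1$, then $e^{a_it}k_i(t)$ is nonincreasing for $t>0$ and
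\begin{equation}\label{kbounds}
\gamma_ie^{-a_i|t|}\le k_i(t)\le6\gamma_iN^{\gamma_i}e^{-a_i|t|}(1-e^{-2|t|})^{\gamma_i-1}.
\end{equation}
\end{lemma}

\begin{proof}
If $\gamma_i>1$, then $\beta_i$ is log-concave, hence so is $k_i$, and $t^{-1}\ln k_i(t)\to-a_i$ as $t\to+\infty$. Let $\gamma_i\le1$. Then $e^{a_ir}\beta_i(r)$ is nonincreasing, which gives the monotonicity. With $Z(a)=\int_0^\infty e^{-ar}(1-e^{-2r})^{\gamma_i-1}\ud r$, formula \eqref{symbol} gives
\[
Z(2a_i)Z(a_i)^{-2}e^{-a_i|t|}\le k_i(t)\le\beta_i(|t|).
\]
Finally, $Z(2a_i)\ge Z(a_i)/2$ and $e^{-1}\int_0^{1/N}(2r)^{\gamma_i-1}\ud r\le Z(a_i)\le Z(2)=1/(2\gamma_i)$.
\end{proof}

\subsection{Profiles}
A {\it profile} is a bounded, positive, locally Lipschitz solution $v$ of \eqref{E} such that $|v'|\le a_1v$.

\begin{lemma}[Radial reduction]\label{lem:red}
Every singular solution has the form $u=u_0\,v(\ln|X|)$, where $v$ is a profile that does not tend to zero at both ends of $\R$. Conversely, every positive continuous periodic solution of \eqref{E} is a smooth profile and defines a singular solution.
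\end{lemma}

\begin{proof}
For $s=1$, the solution $u$ is radial and $v$ is a profile by \cite[Propositions 2.1 and 2.4]{FY}. Let $s<1$. It is proved in \cite[\S2.3]{AFPY} that $u$ is radial and nonincreasing, and that
\[
\Big(\frac{\lambda}{|Y-X|}\Big)^{n-2s}u\Big(X+\frac{\lambda^2(Y-X)}{|Y-X|^2}\Big)\le u(Y)\qquad{\rm if}\quad0<\lambda<|X|,\quad|Y-X|\ge\lambda,\quad Y\ne0 .
\]
Taking $X=\mu Y$ with $0<\mu<1/2$ and letting $\lambda\uparrow|X|$ shows that $r^{n-2s}u(r)$ is nondecreasing. Hence $|v'|\le a_1v$. The radial equation reads $\mathcal L_sv=c\,wv^\theta$ with $c>0$. We test it against $\zeta(\cdot-t_0)$, where $\zeta$ is a fixed bump function. Since $|\mathcal L_s\zeta|\le Ce^{-b_1|t|}$, we get $v(t_0)^{2p-1}\le Cv(t_0)$. Thus $v$ is bounded, and inverting the symbol gives \eqref{E}.

Suppose now that $v\to0$ at both ends. Then $v^\theta\le1/2$ outside a compact interval $I$, so that
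\[
v\le k_1*(w/2+C1_I),\qquad w\le k_2*(v/2+C1_I).
\]
Iterating, we see that $v$ decays exponentially. Let $r_0\in(0,a_1]$ be the supremum of its decay rates. Since $k_i\le Ce^{-a_i|t|}$ for $|t|\ge1$, the function $wv^\theta$ decays at every rate below $r_1=\theta r_0+\min\{pr_0,a_2\}$. We have $r_1>r_0$, because $a_2-(1-\theta)a_1=2s$. It follows that $r_0=a_1$, and then that $v=\mathcal O(e^{-a_1|t|})$. So $u$ is bounded, a contradiction.

Conversely, $k_1$ gains $2s$ derivatives, so a positive periodic solution of \eqref{E} is smooth. It defines a singular solution, and is therefore a profile by the first part.
\end{proof}

\section{The limit of large dimension}\label{sec:limit}

It suffices to prove that the theorems hold eventually along any sequence of parameters with
\[
n\to\infty,\qquad0<s\le1,\qquad0<\alpha/n\to0.
\]
We fix such a sequence and omit its index. Then $\theta\to0$. From now on, $\mathrm o(\cdot)$ refers to this sequence, constants do not depend on the index unless we say so, and all statements are meant for large index. We pass to subsequences without comment.

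We use the variable $x=\sqrt N\,t$, also for profiles. The kernels in \eqref{E} become
\[
K_i(x)=N^{-1/2}k_i(N^{-1/2}x).
\]
We put $K=K_1*K_2$, $\kappa_i=a_i/\sqrt N$ and $\bK*\nu=(K_1*\nu_1,K_2*\nu_2)$.

\subsection{The rescaled kernels}

\begin{lemma}\label{lem:K}
Fix $\rho,\tau>0$ and a function $\zeta$ that is bounded in $\mathcal C^4(\R)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Uniformly on $\R$, we have $K*\zeta=\zeta+\theta\zeta''+\mathrm o(\theta)$ and $|K_i*\zeta-\zeta|\le C\theta\|\zeta''\|_\infty$. Moreover, $\int_{|x|>\rho}K_i=\mathrm o(\theta)$.
\item $\sup_{x\ge\rho}K_i(x+\rho)/K_i(x)\to0$.
\item $K^{*j}\le C_\tau$ if $j\theta\ge\tau$. If $j\theta\to\tau$, then $K^{*j}$ has a positive lower bound on each compact set.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{symbol},
\begin{equation}\label{logk}
-\ln\widehat k_i(\xi)=\int_{a_i}^{b_i}\sum_{j\ge0}\frac{2\xi^2}{(c+2j)\big((c+2j)^2+\xi^2\big)}\ud c .
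\end{equation}
Expanding at $\xi=0$, we find that $K_i$ has variance $(2+\mathrm o(1))\gamma_i/N$ and fourth cumulant $\mathcal O(\gamma_i/N^2)$. Hence $\int x^2K=2\theta+\mathrm o(\theta)$ and $\int x^4K=\mathrm o(\theta)$, which gives (i).

If $\gamma_i\le1$, the quotient in (ii) is at most $e^{-\kappa_i\rho}$. If $\gamma_i>1$, log-concavity bounds it by $K_i(\rho)/K_i(0)\le1/(\rho K_i(0))$, and $K_i(0)\to\infty$ by (i).

Comparing the sum in \eqref{logk} with an integral gives $\widehat K(\xi)\le(1+\xi^2/4N)^{-\gamma_1-\gamma_2}$. For $j\theta\ge\tau$ we get $\widehat K^j\le(1+\xi^2/4N)^{-\tau(N-1)}$, which is bounded in $L^1$. If $j\theta\to\tau$, then $K^{*j}$ converges weakly to a Gaussian by (i). The lower bound follows because $K^{*j}$ is nonincreasing in $|x|$.
\end{proof}

The next lemma plays the role of a mean value formula.

\begin{lemma}[Parametrix]\label{lem:par}
Fix $A\ge0$ and let $D=\delta-A\theta K_1-(1+A\theta)K$. There are a nonnegative measure $P$ on $[-1,1]$ of bounded mass and a uniformly bounded function $E$ such that
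\begin{equation}\label{par}
\delta=\theta^{-1}P*D+E.
\end{equation}
If $g$ is uniformly bounded and supported in a fixed compact set, then $P*g$ and $E*g$ have locally uniformly convergent subsequences with continuous limits.
\end{lemma}

\begin{proof}
Let $Z=\sum_{l\ge0}(A\theta K_1)^{*l}$, $K_+=(1+A\theta)Z*K$ and $m=\lceil1/\theta\rceil$. Then $\widetilde P=\theta Z*\sum_{j<m}K_+^{*j}$ is a Gaussian mixture of bounded mass, and
\[
\theta^{-1}\widetilde P*D=\delta-K_+^{*m}.
\]
Let $\zeta$ be a cutoff supported in $[-1,1]$ and equal to $1$ near $0$. Away from the origin, the derivatives of a Gaussian density are bounded independently of its variance. So $(1-\zeta)\widetilde P$ is bounded in $\mathcal C^5$, and $E_1=\theta^{-1}D*((1-\zeta)\widetilde P)$ is bounded in $\mathcal C^1$. We take $P=\zeta\widetilde P$ and $E=K_+^{*m}+E_1$. The function $E$ is bounded by Lemma~\ref{lem:K}(iii).

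If $F$ is a bounded Gaussian mixture, then $\|F(\cdot+h)-F\|_{L^1}\le2|h|\sup F$. This applies to $K_+^{*m}$ and to the part of $\widetilde P$ with $j\theta\ge\tau$. The rest of $\widetilde P$ has mass $\mathcal O(\tau+\theta)$. Since $\tau$ is arbitrary, the Arzel\`a--Ascoli argument gives the last assertion.
\end{proof}

\subsection{Compactness for linear systems}
We call a sequence of $2\times2$ matrix functions $M$ {\it regular} if $M_{22}=0$ and $Q=(M-J)/\theta$ is uniformly bounded on each compact set. Its {\it limit potential} $q$ is the local weak-$*$ limit of $Q_{11}+Q_{12}+Q_{21}$.

\begin{lemma}\label{lem:comp}
Let $M$ be regular and let $\Phi=(\varphi_1,\varphi_2)=\bK*\nu$, where $\nu=M\Phi$ on intervals that exhaust $\R$. Assume that $\Phi$ is locally uniformly bounded and that, for each $\rho>0$,
\begin{equation}\label{tail}
\int_{|y-x|>\rho}K_i(y-x)|\nu_i(y)|\ud y=\mathrm o(\theta)\qquad\text{locally uniformly in }x,\quad i=1,2.
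\end{equation}
Then $\Phi\to\varphi\be$ locally uniformly along a subsequence, and $\varphi''+q\varphi=0$.
\end{lemma}

Condition \eqref{tail} holds in particular when $\nu$ is uniformly bounded on $\R$.

\begin{proof}
Fix $R$, and let $I_l=[-R-l,R+l]$ and $\tilde\varphi=1_{I_3}\varphi_1$. By \eqref{tail},
\begin{equation}\label{local}
\varphi_2=K_2*\big((1+\theta Q_{21})\tilde\varphi\big)+\mathrm o(\theta)\ \ {\rm on}\ I_2,\qquad
\varphi_1=K_1*(1_{I_2}\nu_1)+\mathrm o(\theta)\ \ {\rm on}\ I_1 .
\end{equation}
Therefore, on $I_1$,
\[
\theta^{-1}(\tilde\varphi-K*\tilde\varphi)=K_1*\big(1_{I_2}(Q_{11}\varphi_1+Q_{12}\varphi_2)\big)+K*(Q_{21}\tilde\varphi)+\mathrm o(1).
\]
The right-hand side is bounded. By Lemma~\ref{lem:par} with $A=0$ and a diagonal argument, $\varphi_1$ converges locally uniformly to a continuous $\varphi$. By \eqref{local}, so does $\varphi_2$. Testing the last identity against a bump function and using Lemma~\ref{lem:K}(i), we obtain $-\varphi''=q\varphi$.
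\end{proof}

\subsection{A priori estimates}

\begin{proposition}\label{prop:apriori}
Every profile satisfies $v\le C$ and $w\le Cv^{1-\theta}$. If $v(x)\ge\varepsilon$, then $v\ge c(\varepsilon,R)>0$ on $[x-R,x+R]$. Any sequence of profiles with $v(0)\ge\varepsilon$ has a subsequence along which $v$ and $w$ converge locally uniformly to the same positive solution of \eqref{log}.
\end{proposition}

\begin{proof}
In the variable $t$, the logarithmic derivative of $wv^\theta$ is at most $3N$ in absolute value, and $\int|t|k_1\le C/N$. By Jensen's inequality, $v\ge c\,wv^\theta$. This is the bound for $w$. It implies $wv^\theta\ge c^{\theta/(1-\theta)}w^{1/(1-\theta)}$. Set $z=\sqrt c\,v$ and $\mu=(1+\theta)/(1-\theta)$. Jensen's inequality now gives $z\ge(K*z)^\mu$, and by induction
\begin{equation}\label{jensen}
z\ge(K^{*j}*z)^{\mu^j}\qquad{\rm for\ all}\quad j\ge1.
\end{equation}
Let $\bar v=\sup v$. By \eqref{E}, $v\le\bar v^{2\theta}K*v$ and $\bar v\ge1$. With $m=\lfloor1/(8\theta)\rfloor$, we get $z\le\bar v^{1/4}K^{*m}*z$. By Lemma~\ref{lem:K}(iii) and the monotonicity of $K^{*m}$,
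\[
K^{*8m}(x+h)\ge c_R\int_{x-1}^{x+1}K^{*m}\ge c_R'K^{*m}(x)\qquad{\rm for}\quad x\in\R,\ |h|\le R .
\]
Thus \eqref{jensen} yields
\[
z(x+h)\ge\big(c_R'\,\bar v^{-1/4}z(x)\big)^{\mu^{8m}},\qquad{\rm where}\quad\mu^{8m}\to e^2.
\]
Take $h=0$ and the supremum in $x$. Since $3e^2/4>1$, we obtain $\bar v\le C$. The same inequality then gives the lower bound. The last assertion is Lemma~\ref{lem:comp} with $\Phi=(v,w)$ and $M=v^\theta J$.
\end{proof}

\subsection{The limit equation}

\begin{lemma}\label{lem:ode}
A positive solution of \eqref{log} on $\R$ is either $1$, or nonconstant and periodic, or a translate of $e^{(1-x^2)/2}$. It satisfies $|v'|\le1$. If $v$ is nonconstant, its critical points are more than $1$ apart, and no nonzero bounded solution of
\begin{equation}\label{linlog}
\varphi''+(2+2\ln v)\varphi=0
\end{equation}
is even about a critical point of $v$.
\end{lemma}

\begin{proof}
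The quantity $(v')^2+2v^2\ln v-v^2$ is constant, and it is nonpositive because $v$ does not reach zero. This gives the list of solutions and the bounds $|v'|\le1$ and $2+2\ln v\le3$. By Sturm comparison, the zeros of $v'$ are at least $\pi/\sqrt3$ apart.

For $v=e^{(1-x^2)/2}$, the bounded solutions of \eqref{linlog} are the multiples of $xe^{-x^2/2}$, which are odd. Let $v$ be periodic, with consecutive critical points $0$ and $\ell$, and let $\varphi$ be bounded and even. Since $\varphi(\cdot+2\ell)-\varphi$ is a multiple of $v'$, the function $\varphi$ is $2\ell$-periodic. Both $\eta=\varphi/v$ and $y=v'/v$ solve $\eta''+2y\eta'+2\eta=0$, and $\eta'(0)=\eta'(\ell)=0$. So $\zeta=\eta'/y$ is smooth on $[0,\ell]$ and satisfies
\[
(v^2y^2\zeta')'+\tfrac23v^2(y^3)'\zeta=0 .
\]
Multiplying by $\zeta$ and integrating by parts, we find
\[
\int_0^\ell v^2y^2\Big((\zeta')^2+\tfrac43y\zeta\zeta'+\tfrac43y^2\zeta^2\Big)\ud x=0 .
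\]
The bracket is positive definite in $(\zeta',y\zeta)$. Hence $\eta$ is constant, and then $\eta=0$.
\end{proof}

\section{Two-point uniqueness}\label{sec:two}

\subsection{Positive solutions of linear systems}
The next result uses no uniform information on $H$ far from the origin. This is what allows necks of arbitrary length.

\begin{proposition}\label{prop:pos}
Let $M$ be regular, with $0\le M_{11}\le C\theta$ and $0\le M_{12},M_{21}\le2$ on $\R$. Let $f\ge0$ vanish on intervals that exhaust $\R$. Suppose that $H>0$ satisfies
\[
H=\bK*\nu,\qquad\nu=MH+f\be,\qquad H_1(0)=1,
\]
and that $e^{-|x|}\nu$ is bounded for each index. Then \eqref{tail} holds, and along a subsequence $H\to h\be$ locally uniformly, where $h>0$ and $h''+qh=0$. Moreover, for each $\rho>0$ and uniformly in $x\le0$,
\begin{equation}\label{ancona}
\int_\rho^\infty K_i(y-x)\nu_i(y)\ud y\le\mathrm o(1)\int_0^\rho K_i(y-x)\nu_i(y)\ud y,\qquad i=1,2.
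\end{equation}
\end{proposition}

\begin{proof}
We normalize $H$ by $\int_{-1}^1H_1=1$ instead. By Claim~3 below, the two normalizations are comparable.

\claim{1}{$H$ is bounded in $L^1(-R,R)$ for each $R>1$.}
Let $I=[-R-1,R+1]$. For some $A=A(R)$,
\begin{equation}\label{lower}
\nu_1\ge(1-A\theta)1_IH_2,\qquad\nu_2\ge(1-A\theta)1_IH_1 .
\end{equation}
Put $\zeta_0=e^{-\lambda x^2}-e^{-\lambda R^2}$ and $\zeta=\max\{\zeta_0,0\}$. Then
\[
\int\zeta H_1\ge(1-2A\theta)\int_{-R}^RH_1\,K_2*(1_I\,K_1*\zeta).
\]
By Lemma~\ref{lem:K}(i), we have $K_2*(1_I\,K_1*\zeta)\ge K*\zeta_0-\mathrm o(\theta)=\zeta_0+\theta\zeta_0''-\mathrm o(\theta)$. Hence
\[
\int_{-R}^R\big(\zeta_0''-2A\zeta_0-\mathrm o(1)\big)H_1\le0 .
\]
For large fixed $\lambda$, the function $\zeta_0''-2A\zeta_0$ is positive on $1\le|x|\le R$. This bounds $H_1$ in $L^1(-R,R)$. The bound for $H_2$ follows from \eqref{lower} and $H_1=K_1*\nu_1$.

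\claim{2}{Condition \eqref{tail} holds.}
Let $U=(x,x+3\rho)$, and let $\zeta$ be a translate of a fixed bump function, supported in $(x+\rho,x+2\rho)$. Put $g_i=K_i*(1_{\R\setminus U}\nu_i)$. By \eqref{lower}, Claim~1 and $K_i*\zeta\ge\zeta-C\theta$,
\[
\int\zeta H_1\ge\int\zeta g_1+\int\zeta H_2-C\theta,\qquad\int\zeta H_2\ge\int\zeta g_2+\int\zeta H_1-C\theta .
\]
Adding, we get $\int\zeta(g_1+g_2)\le C\theta$. For $y>x+3\rho$ and $x'\in\operatorname{supp}\zeta$, Lemma~\ref{lem:K}(ii) gives $K_i(y-x)\le\mathrm o(1)K_i(y-x')$. So the integral of $K_i(y-x)\nu_i(y)$ over $y>x+3\rho$ is $\mathrm o(\theta)$. The other side is symmetric, and $\rho$ is arbitrary.

\claim{3}{$H$ converges locally uniformly to $h\be$, with $h>0$.}
By Claim~2, the identities \eqref{local} hold for $H$. Let $\widetilde H=1_{I_3}H_1$. As $H$ is positive, they give $D*\widetilde H\le\theta$ on $I_1$, where $D$ is as in Lemma~\ref{lem:par} with a large $A$. By \eqref{par} and Claim~1, $H_1\le C$ on $I_0$. By \eqref{local}, $H_2$ is locally bounded too, so Lemma~\ref{lem:comp} applies. The limit $h$ is a nonnegative nonzero solution of $h''+qh=0$, and hence is positive.

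\claim{4}{If $\gamma_i\le1$ and $x_0$ is fixed, then $m_i:=\int e^{-\kappa_i|y-x_0|}\nu_i(y)\ud y\le CN^3$.}
We may take $x_0=0$. Let $l$ be the other index. Suppose first that $\gamma_i\ge\gamma_l/N^2$, so that $\theta\le CN\gamma_i$. The lower bound in \eqref{kbounds}, with Claims~2 and~3, gives
\[
m_i\le C+C\theta\sqrt N/\gamma_i\le CN^2.
\]

Now let $\gamma_i<\gamma_l/N^2$, so that $N^{\gamma_i}\le2$. Since $f\le\nu_l$, the bounds on $M$ give
\begin{equation}\label{nui}
\nu_i\le C\theta K_i*\nu_i+2K_l*\nu_l+\nu_l .
\end{equation}
Let $\Omega(y)=e^{-(\kappa_1+\kappa_2)|y|/2}$. In the variable $t$, its decay rate lies between $a_l$ and $a_i$, at distance at least $\gamma_l/4$ from both. The upper bound in \eqref{kbounds} therefore gives $K_i*\Omega\le C\Omega$. If $\gamma_l\le1$, it also gives $K_l*\Omega+\Omega\le CNe^{-\kappa_l|y|}$. If $\gamma_l>1$, then $|k_l'|\le a_lk_l$ and $K_l(0)\ge1$ give $K_l*\Omega+\Omega\le CNK_l$. We integrate \eqref{nui} against $\Omega$ and absorb the first term. Then $m_i\le\int\Omega\nu_i$ is bounded by $CNm_l$ or by $CNH_l(0)$, respectively. The first part of the argument applies to $m_l$, and the claim follows.

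\claim{5}{Inequality \eqref{ancona} holds.}
By Claim~3, the integral on its right is at least $cK_i(\rho/4-x)$. Let $y\ge\rho$. If $\gamma_i>1$, then by log-concavity
\[
K_i(y-x)K_i(0)\le K_i(\rho/4-x)K_i(y-\rho/4),
\]
and we conclude by Claim~2. If $\gamma_i\le1$, then by Lemma~\ref{lem:ker}
\[
K_i(y-x)\le K_i(\rho/4-x)\,e^{-\kappa_i\rho/4}\,e^{-\kappa_i(y-\rho/2)}.
\]
We conclude by Claim~4, because $N^3e^{-\kappa_i\rho/4}\to0$.
\end{proof}

\subsection{The barrier argument}
Let $v,\tilde v$ be profiles, possibly equal, and put $(v_\tau,w_\tau)=\tau(v,w)+(1-\tau)(\tilde v,\tilde w)$. Their difference $\Phi=(v-\tilde v,w-\tilde w)$ solves
\begin{equation}\label{lin}
\Phi=\bK*(M\Phi),\qquad M=\int_0^1\begin{pmatrix}\theta w_\tau v_\tau^{\theta-1}&v_\tau^\theta\\ pv_\tau^\theta&0\end{pmatrix}\ud\tau .
\end{equation}
When $\tilde v=v$, we call the continuous solutions of \eqref{lin} {\it Jacobi fields} at $v$.

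Let $V=\max\{v,\tilde v\}$. Proposition~\ref{prop:apriori} and concavity give $w_\tau\le Cv_\tau^{1-\theta}$. Hence
\[
0<M_{11}\le C\theta,\qquad V^\theta/p\le M_{12}\le V^\theta,\qquad M_{21}=pM_{12}.
\]
We can thus fix $\varepsilon_0\in(0,1/2)$ such that $M\be\le(1-\theta)\be$ wherever $V\le\varepsilon_0$. Set
\[
\mathcal J=\Big\{j\in\mathbb Z:\max_{[j,j+1]}V>\varepsilon_0\Big\},\qquad S=\bigcup_{j\in\mathcal J}[j,j+1].
\]
The components of $\R\setminus S$ are the necks. By Proposition~\ref{prop:apriori}, $M(z+\cdot)$ is regular whenever $z$ stays at bounded distance from $S$. Also, $\sum_{i,l}|Q_{il}|\le C_0$ on $S$, with $C_0$ independent of the profiles. We fix
\[
d=\min\{1/10,\,C_0^{-1/2}\}.
\]

\begin{proposition}[Two-point uniqueness]\label{prop:two}
Assume that $v(0)\ge1/2$. If $\Phi$ is a continuous solution of \eqref{lin} of polynomial growth and $\varphi_1(0)=\varphi_1(d)=0$, then $\Phi\equiv0$. In particular, the map
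\[
\Pi(v)=(v(0),v(d))
\]
is injective on the set of profiles with $v(0)\ge1/2$.
\end{proposition}

\begin{proof}
Suppose that there are counterexamples $\Phi\not\equiv0$ along a subsequence. Choose $C_1\ge6$ with the following property: if $\varphi''+q\varphi=0$ and $|q|\le C_0$ on $[0,1]$, and $|\varphi|\le6$ on $[0,1/2]$, then $|\varphi|,|\varphi'|<C_1$ on $[0,1]$. Fix $\Lambda$ such that
\begin{equation}\label{Lambda}
\Lambda^2\ge2C_0+2,\qquad\sinh(\Lambda/2)>10C_1+16,
\end{equation}
and let $\chi=1-\Lambda^2\theta1_S$. Then
\begin{equation}\label{rows}
\chi M\be\le(1-\theta)\be\ \ {\rm on}\ \R,\qquad\chi M\be\le(1-\Lambda^2\theta/2)\be\ \ {\rm on}\ S.
\end{equation}

\claim{1}{There are $L>0$, functions $f^\pm\ge0$ supported in $\{\pm x\ge L\}$, and positive solutions of
\[
H^\pm=\bK*\nu^\pm,\qquad\nu^\pm=\chi MH^\pm+f^\pm\be,\qquad H^\pm_1(0)=1,
\]
with the following properties. The function $H^\pm$ is bounded at $\mp\infty$. After $\Phi$ is multiplied by a constant, $|\Phi|\le H:=H^++H^-$ on $\R$. Finally, $|\varphi_i(x^*)|\ge(1-\mathrm o(1))H_i(x^*)$ for some $i$ and some $x^*\in S$ with $|x^*|\le L-n$.}
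In this step the index is fixed, and constants may depend on it. Let $|\Phi|\le C(1+|x|)^m\be$. By \eqref{rows}, for small $\epsilon\in(0,1)$ the operator $\mathcal T=\bK*(\chi M\,\cdot)$ is a contraction on the spaces of functions bounded by multiples of $e^{\epsilon x}$, $e^{-\epsilon x}$ or $e^{\epsilon|x|}$. Put
\[
Y^\pm=\sum_{l\ge0}\mathcal T^l\,\bK*\big((1+|x|)^m1_{\{\pm x\ge L\}}\be\big),\qquad H^\pm=Y^\pm/Y^\pm_1(0).
\]
Let $\lambda_0=\max_i\sup_S|\varphi_i|/H_i$, which is finite, and let $\lambda=\lambda_0/(1-\Lambda^2\theta)$. On $S$ we have $M|\Phi|\le\lambda\chi MH$. So the positive part $G$ of $|\Phi|-\lambda H$ satisfies $G\le\mathcal TG$, and thus $|\Phi|\le\lambda H$ on $\R$. In particular $2\lambda\ge(\mathcal T|\Phi|)_1(0)>0$, a bound independent of $L$.

As $L\to\infty$, we have $Y^\pm(0)\to0$, whereas $Y^\pm\ge c(1+|x|)^m\be$ for $\pm x\ge L-n$. So for large $L$ the supremum $\lambda_0$ is approached only in $|x|\le L-n$. Dividing $\Phi$ by $\lambda$ proves the claim.

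\medskip
We may assume that $x^*\ge0$, the other case being symmetric. Let $z\in[0,x^*]\cap S$. Proposition~\ref{prop:pos}, with the matrix $\chi M$, applies around $z$ to $H^+$, $H^-$ and $H$. Since $|M\Phi|\le2(\nu^++\nu^-)$, Lemma~\ref{lem:comp} then applies to $\Phi(z+\cdot)/H_1(z)$. We keep the letter $S$ for the limit of $S-z$. The limit $\varphi$ of $\Phi$ and the limit $h$ of any of the three barriers satisfy
\begin{equation}\label{odes}
\varphi''=-q\varphi,\qquad h''=(2\Lambda^21_S-q)h,
\end{equation}
where $|q|\le C_0$ on $S$ and $q\le0$ off $S$. Hence $h''\ge\Lambda^21_Sh$ and $h''\ge|q|h$. By the comparison principle for Volterra inequalities, for any $\mu\ge0$,
\begin{equation}\label{forward}
|\varphi|\le\mu h\ \ {\rm and}\ \ |\varphi'|\le\mu h'\ \ {\rm at}\ x_0\qquad\Longrightarrow\qquad|\varphi|\le\mu h\ \ {\rm on}\ [x_0,\infty).
\end{equation}

\claim{2}{For $z$ as above, $H^+\le2H_1^+(z)\be$ on $(-\infty,z]$. Moreover, $H^-\le2\be$ on $[0,\infty)$. Consequently $H_1^+(z)\ge1/2$ and $H\le6H_1^+(z)\be$ on $[0,z]$.}
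By Proposition~\ref{prop:pos}, we have $\nu^+\le\frac32H_1^+(z)\be$ on $[z,z+\rho]$ for a small fixed $\rho$. By \eqref{ancona}, for $x\le z$,
\[
\int_z^\infty K_i(y-x)\nu_i^+(y)\ud y\le2H_1^+(z)\int_z^\infty K_i(y-x)\ud y .
\]
Let $\bar H$ be the supremum of both components of $H^+$ on $(-\infty,z]$. There $\nu^+\le(1-\theta)\bar H\be$, by \eqref{rows}. Thus $\bar H\le\max\{2H_1^+(z),(1-\theta)\bar H\}$, which is the first assertion. The second is its mirror image with $z=0$. The rest follows from $H_1^+(0)=1$.

\claim{3}{$x^*\to\infty$.}
Otherwise we pass to the limit around $z=0$. Since $[0,1]\subset S$ and $\varphi(0)=\varphi(d)=0$, Sturm comparison gives $\varphi\equiv0$. This contradicts $|\varphi|=h>0$ at the limit of $x^*$.

\medskip
Let $x^*\in[j',j'+1]$ with $j'\in\mathcal J$. Let $j\ge0$ be the largest element of $\mathcal J$ below $j'$, and put $\beta=H_1^+(j+1/2)\ge1/2$. Denote by $\varphi$ and $h^+$ the limits of $\Phi(j+\cdot)/\beta$ and $H^+(j+\cdot)/\beta$. By Claim~2, $|\varphi|\le6$ on $[0,1/2]$. Also $h^+$ is convex and bounded at $-\infty$, hence nondecreasing. Therefore
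\begin{equation}\label{gain}
|\varphi|,|\varphi'|<C_1\ \ {\rm on}\ [0,1],\qquad h^+(1),\ (h^+)'(1)\ge\sinh(\Lambda/2).
\end{equation}

\claim{4}{$j'-j\to\infty$ and, after a change of sign, $\Phi\ge\frac34H$ on $[j'-1,j']$.}
If $j'-j$ stays bounded, then \eqref{gain} and \eqref{forward} give $|\varphi|\le h^+/2$ on $[1,\infty)$. This contradicts the choice of $x^*$.

So $j'-j\to\infty$. Let $\hat\varphi$ and $\hat h$ be the limits of $\Phi(j'+\cdot)$ and $H(j'+\cdot)$, both divided by $H_1^+(j')$. On $(-\infty,0)$ they solve the same equation, and $|\hat\varphi|\le\hat h\le6$ there by Claim~2. The derivative of the bounded function $\hat\varphi/\hat h$ is a constant multiple of $\hat h^{-2}$, so it vanishes. Thus $\hat\varphi=\mu\hat h$ on $(-\infty,0]$, with $|\mu|\le1$. Since $\hat h$ is nondecreasing, \eqref{forward} gives $|\hat\varphi|\le|\mu|\hat h$ on $[0,1]$. The choice of $x^*$ forces $|\mu|=1$, and the claim follows.

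\claim{5}{The function $G=\Phi-\frac12H^++2H^-+4C_1\beta\be$ is nonnegative on $I=[j,j'-1]$.}
We have $G=\bK*g$, where
\[
g=M\Phi-\tfrac12\nu^++2\nu^-+4C_1\beta\be\ge-\tfrac52\nu^++4C_1\beta\be .
\]
To the left of $I$, Claim~2 gives $\nu^+\le2\beta\be$, and so $g\ge0$. On $[j'-1,j']$, Claim~4 gives $g\ge\nu^+/4$. Hence \eqref{ancona}, applied to $H^+$ around $j'-1$ with $\rho=1$, shows that
\[
\int_{j'-1}^\infty K_i(y-x)g_i(y)\ud y\ge0\qquad{\rm for}\quad x\in I.
\]
On $I$ we have
\[
g-\chi MG=(1-\chi)M\Phi+4C_1\beta(\be-\chi M\be).
\]
This is nonnegative by \eqref{rows}, because $I\cap S=[j,j+1]$ and $|M\Phi|\le2C_1\beta\be$ there by \eqref{gain}. Altogether, $G\ge\bK*(1_I\chi MG)$ on $I$. By \eqref{rows}, the supremum over $I$ of the negative part of $G$ is at most $1-\theta$ times itself, so it is zero.

\medskip
We evaluate $G_1/\beta$ at $j+1$ and pass to the limit. Since $2H_1^-(j+1)\le8\beta$, we obtain from \eqref{gain}
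\[
0\le C_1-\tfrac12\sinh(\Lambda/2)+8+4C_1 .
\]
This contradicts \eqref{Lambda}.
\end{proof}

\section{Classification}\label{sec:class}

\subsection{Small oscillations}
We need the bifurcation from $v\equiv1$ with bounds that are uniform in the parameters.

\begin{lemma}\label{lem:small}
There are $\varepsilon_1,\varepsilon_2>0$ and an analytic family of even profiles
\[
v^\varepsilon(x)=1+\varepsilon\cos(\omega(\varepsilon)x)+\mathcal O(\varepsilon^2),\qquad|\varepsilon|<\varepsilon_1,
\]
of period $2\pi/\omega(\varepsilon)$, such that $\omega(0)=\omega_*/\sqrt N$ and $\omega'(\varepsilon)<0$ for $\varepsilon>0$. Every profile with $|\Pi(v)-\be|<\varepsilon_2\be$ is a translate of some $v^\varepsilon$ with $\varepsilon\ge0$.
\end{lemma}

\begin{proof}
Write $v(x)=1+z(\omega x)$, with $z$ even in $H^3(\R/2\pi\mathbb Z)$. The equation is
\[
\theta^{-1}(v-K*v)=\theta^{-1}K_1*\big(v^\theta K_2*v^{1+\theta}-K_2*v\big).
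\]
We allow complex $\omega$ near $\sqrt2$. As $K_i$ is a Gaussian mixture, its multipliers are holomorphic in $\omega$, and $|\widehat K_i(l\omega)|\le\widehat K_i(l\sqrt{\operatorname{Re}\omega^2})\le1$. So the right-hand side is holomorphic and uniformly bounded for small $z$. The linearization at $z=0$ has multipliers
\[
\lambda_l(\omega)=\theta^{-1}\big(1-\widehat K(l\omega)\big)-\widehat K_1(l\omega)-\widehat K(l\omega)\longrightarrow l^2\omega^2-2 .
\]
Since $\widehat K$ decreases on $(0,\infty)$, we have $|\lambda_l|\ge1$ for all $l\ne\pm1$.

The Lyapunov--Schmidt reduction therefore works on a fixed polydisc in $(\varepsilon,\omega)$, where $\varepsilon$ is the first cosine coefficient of $z$. It leaves an equation $\varepsilon F(\varepsilon,\omega)=0$, where $F$ is holomorphic, uniformly bounded and even in $\varepsilon$, and $F(0,\cdot)=\lambda_1$. Each Taylor coefficient of $F$ in $\varepsilon$ involves finitely many modes. Hence $F$ converges locally uniformly to the corresponding function for \eqref{log}, and so does its root $\omega(\varepsilon)$. For \eqref{log} one finds
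\[
z(y)=\varepsilon\cos y+\varepsilon^2\big(-\tfrac14+\tfrac1{12}\cos2y\big)+\mathcal O(\varepsilon^3),\qquad\omega^2=2-\tfrac23\varepsilon^2+\mathcal O(\varepsilon^4).
\]
Thus $\omega'(\varepsilon)/\varepsilon<0$ on a fixed interval. Finally,
\[
\Pi\big(v^\varepsilon(\cdot+\phi/\omega(\varepsilon))\big)=\be+\varepsilon\big(\cos\phi,\cos(\phi+\omega(0)d)\big)+\mathcal O(\varepsilon^2),
\]
and $\omega(0)d\to\sqrt2d\in(0,\pi)$. By degree theory these points, with $\varepsilon\ge0$, cover a fixed neighborhood of $\be$. The last assertion now follows from Proposition~\ref{prop:two}.
\end{proof}

\subsection{Periodicity}
For a profile $v$, let $\Delta_v(x)=v(x+d)-v(x-d)$. Comparing $v$ with its reflection in Proposition~\ref{prop:two}, we see that
\begin{equation}\label{reflect}
v(x_0)\ge1/2\quad{\rm and}\quad\Delta_v(x_0)=0\qquad\Longrightarrow\qquad v\text{ is even about }x_0 .
\end{equation}

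\begin{proposition}\label{prop:per}
A profile that does not tend to zero at both ends is periodic, and it is even about some point.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:apriori} and the bound $|v'|\le1$ in Lemma~\ref{lem:ode}, if $v(x_1)\ge9/10$, then $v>1/2$ on $[x_1-2d,x_1+2d]$. If in addition $x_1$ maximizes $v$ on this interval, then $\Delta_v(x_1-d)\ge0\ge\Delta_v(x_1+d)$. By \eqref{reflect}, $v$ then has a center of symmetry within distance $d$ of $x_1$. This applies to every periodic profile, since $\sup v\ge1$.

Suppose that $v$ is not periodic. Then it has at most one center of symmetry. We may assume that $m=\limsup_{x\to+\infty}v>0$. By \eqref{E}, $m\le m^{2p-1}$, so $m\ge1$. By the first paragraph, no distant bounded component of $\{v>1/2\}$ contains a point where $v\ge9/10$. Hence $v>1/2$ near $+\infty$, and by \eqref{reflect} the function $\Delta_v$ has a fixed sign there.

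It follows that $v(\cdot+2dl)$ converges, as $l\to\infty$, to a $2d$-periodic profile that is at least $1/2$. By \eqref{reflect} this limit is even about every point, so it equals $1$. Lemma~\ref{lem:small} now shows that $v$ is periodic, a contradiction.
\end{proof}

\subsection{Nondegeneracy at fixed period}

\begin{proposition}\label{prop:nd}
Let $v$ be an even nonconstant profile of least period $T$. Then $v$ has no nonzero even $T$-periodic Jacobi field.
\end{proposition}

\begin{proof}
Suppose that such fields exist along a subsequence, normalized by $\max_i\|\varphi_i\|_\infty=1$. Every center of symmetry of $v$ lies in $\frac T2\mathbb Z$, so it is also a center of symmetry of $\Phi$. By \eqref{lin}, some component of $|M\Phi|$ is at least $1$ at some point $x_0$. There $v>\varepsilon_0$ and $\max_i|\varphi_i|\ge1-C\theta$. We move $x_0$ to the origin. By Proposition~\ref{prop:apriori} and Lemma~\ref{lem:comp}, $v$ converges to a solution $v_\infty$ of \eqref{log}, and $\Phi\to\varphi\be$, where $\varphi$ is a nonzero bounded solution of \eqref{linlog} at $v_\infty$.

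Assume that $v_\infty$ is nonconstant, and let $x_1$ be a maximum point. By Lemma~\ref{lem:ode}, $\Delta_{v_\infty}$ changes sign at $x_1$. By \eqref{reflect}, $v$ has centers of symmetry that converge to $x_1$. Thus $\varphi$ is even about $x_1$, contrary to Lemma~\ref{lem:ode}.

If $v_\infty\equiv1$, then $v$ is a translate of some $v^\varepsilon$ with $\varepsilon>0$. By Proposition~\ref{prop:two}, its Jacobi fields of polynomial growth form a space of dimension at most two. The field generated by $\partial_\varepsilon v^\varepsilon$ grows linearly, because $\omega'(\varepsilon)\ne0$. So $\Phi$ is a multiple of $(v',w')$, which is odd about the centers of symmetry. This is again a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}
We now fix a large index and return to the variable $t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bar v$ be a nonconstant periodic profile of least period $\bar T$. By Proposition~\ref{prop:per} we may take it even. We rescale \eqref{E} to a fixed circle and work with even functions in $H^3$. The equation is analytic in the function and in the period. Its linearization is a compact perturbation of the identity, and it is injective by Proposition~\ref{prop:nd}. The implicit function theorem gives an analytic branch $v_T$ through $\bar v$. By continuity, $v_T$ has least period $T$ for $T$ near $\bar T$.

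Let $\bar v(\bar\tau)>1/2$. Near $(\bar T,\bar\tau)$, the map $(T,\tau)\mapsto\Pi(v_T(\cdot+\tau))$ is continuous and injective. By invariance of domain it is open. Proposition~\ref{prop:two} then shows that
\begin{equation}\label{chart}
\text{every profile close to $\bar v$ in $\mathcal C^0_{\rm loc}$ is a translate of some $v_T$ with $T$ close to $\bar T$.}
\end{equation}
Hence the translation classes of nonconstant periodic profiles form a one-dimensional manifold, on which the least period is a local homeomorphism. It therefore maps each component bijectively onto an interval $(T_-,T_+)$.

Let $T$ tend to a finite endpoint of such an interval, and place the maximum of each profile at the origin. The profiles are uniformly bounded and Lipschitz, so a subsequence converges to a periodic profile. If the limit were nonconstant, \eqref{chart} would extend the component. So the limit is $1$. By Lemma~\ref{lem:small}, the component contains the curve $\{v^\varepsilon:0<\varepsilon<\varepsilon_1\}$ and the endpoint equals $T_*$. Thus there is exactly one component, and its interval is $(T_*,\infty)$.

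Choose the even branch $v_T$ that continues $v^\varepsilon$, $\varepsilon>0$. The set of $T$ for which $v_T'\le0$ on $[0,T/2]$ is closed, and it contains all $T$ near $T_*$. For such $T$ we differentiate \eqref{E}. On odd $T$-periodic functions, $k_i$ acts as a mixture of Dirichlet heat flows on $(0,T/2)$. Hence $w_T'\le0$ and then $v_T'\le-c\sin(2\pi t/T)$ on $[0,T/2]$, for some $c>0$. So the set is also open, and (i) is proved.

Part (ii) follows from (i), Lemma~\ref{lem:red} and Proposition~\ref{prop:per}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
We may take $\tau=0$ and write $v=v_T$. The radial part of $\psi/u_0$ is the first component of a Jacobi field of polynomial growth. By Proposition~\ref{prop:two}, these fields form a space of dimension at most two. It is spanned by the fields generated by $v'$ and $\partial_Tv_T$, which are independent because only the first is bounded.

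The coefficient of $\psi/u_0$ along a spherical harmonic of degree $\ell\ge1$ gives a solution $\Phi$ of \eqref{lin}, with $k_i$ replaced by the degree $\ell$ component $k_{i,\ell}$ of the Riesz kernel. Write that kernel as a mixture of Gaussians in $\R^n$. On harmonics of degree $\ell$, the kernel $e^{r\sigma\cdot\sigma'}$ on $\mathbb S^{n-1}$ has eigenvalue $c_nr^{1-N}I_{N-1+\ell}(r)$. The modified Bessel function $I_\mu(r)$ is positive and decreasing in $\mu\ge0$, so $0<k_{i,\ell}\le k_{i,1}$.

Differentiating $u$ in a coordinate direction shows that $Z=e^{-t}(a_1v-v',\,a_2w-w')$ solves the system of degree one. Since $Z_1\ge0$ and $Z_1\not\equiv0$, that system gives $Z>0$. Thus $H(t)=Z(t)+Z(-t)$ is a solution with $H\ge ce^{|t|}\be$.

If $\Phi\not\equiv0$, let $\lambda>0$ be minimal with $|\Phi|\le\lambda H$. Then $\lambda H-|\Phi|$ is a nonnegative supersolution of the system of degree one, and one of its components vanishes at some point. As the kernels are positive, $|\varphi_1|\equiv\lambda H_1$. This contradicts polynomial growth. Hence $\psi$ is radial, and the proof is complete.
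\end{proof}

\end{document}
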